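\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}

\title{Drainable Siphons and Structural Persistence in Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deshpande and Gopalkrishnan proved that a minimal critical siphon is drainable or self-replicable, and that a network with no drainable siphon is persistent. We extend the first theorem to arbitrary critical sets, and replace the second by necessary and sufficient conditions. A species can go extinct along a bounded trajectory, for some kinetics, exactly when it lies in a drainable siphon whose surviving reactions are consistent. We also give exact criteria with no boundedness assumption, both for boundary limit points and for positive lower bounds. For conservative networks, and for networks with outflows, the converse holds within mass-action kinetics with constant rates: there is a drainable siphon if and only if persistence fails after extra copies of their own reactants are added to both sides of the reactions.
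\end{abstract}

\section{Introduction}

Consider the reaction network
\begin{equation}\label{eq:selkov}
0\to X,\qquad X+2Y\to 3Y,\qquad Y\to 0 .
\end{equation}
Can a positive trajectory have a limit point at which $Y$ is absent? The set $\{Y\}$ is a \textbf{siphon}, since only $Y$ can make $Y$. It is \textbf{drainable}, since the last reaction removes $Y$. Under mass-action kinetics that reaction even beats the autocatalytic one when $Y$ is scarce. The answer is nevertheless no, whatever the rate laws. While $Y$ is scarce nothing balances the inflow of $X$, and the state is carried away.

Now consider $X+Y\rightleftharpoons 2Y$, where $\{Y\}$ is again a drainable siphon. With mass-action kinetics, $Y$ survives. Add $2Y$ to both sides of the forward reaction, to get
\[
X+3Y\to 4Y,\qquad 2Y\to X+Y .
\]
The reaction vectors and the sets of reactants have not changed. But now $\dot y=k_1xy^3-k_2y^2$ with $x+y$ constant, and a small amount of $Y$ dies out. We call this operation a \textbf{self-dilution}.

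The best known siphon tests for persistence look only at reaction vectors and sets of reactants. Angeli, De Leenheer and Sontag~\cite{ADS07,ADS11} showed that bounded trajectories are persistent if there is no critical siphon. Deshpande and Gopalkrishnan showed that every minimal critical siphon is drainable or self-replicable~\cite[Theorem~5.3]{DG}, and that excluding drainable siphons is enough for persistence~\cite[Theorem~6.2]{DG}. They asked when a drainable siphon actually causes extinction~\cite[Remark~6.4]{DG}. For weakly-reversible mass-action systems, recent preprints prove that this never happens~\cite{Craciun,OAI1,OAI2}. All of these persistence conditions are sufficient and not necessary for the mass-action system of a given network. We determine exactly what the reaction vectors and reactant sets can decide.

The results are as follows.
\begin{itemize}
\item Every critical set is either self-replicable or contains a drainable siphon that is not self-replicable (Theorem~\ref{thm:dichotomy}). This removes both the minimality and the siphon hypothesis from the dichotomy of~\cite{DG}.

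\item We single out two kinds of drainable siphon, \textbf{stationary} and \textbf{recurrent}. A species can vanish at a limit point of a bounded trajectory, for some kinetics, iff it lies in one of the first kind. It can vanish at a limit point of an arbitrary trajectory iff it lies in one of either kind (Theorem~\ref{thm:main}). For chemical networks this strictly sharpens~\cite[Theorem~6.2]{DG}, and no test valid for all kinetics can do better.

\item For a class of networks that includes the conservative ones and those with an outflow for every species, we prove a converse to~\cite[Theorem~6.2]{DG} within mass action. Every species in a drainable siphon tends to zero along a trajectory of some self-dilution with constant rates (Theorem~\ref{thm:main}). Some restriction on the network is needed here (Example~\ref{ex:degenerate}).

\item An unbounded trajectory can lose a species without having any limit point. We characterize the networks in which this too is impossible, for time-dependent rates lying between monotone bounds (Theorem~\ref{thm:strong}).
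\end{itemize}
Table~\ref{tab} collects the criteria. We do not characterize persistence of the mass-action system of one fixed network, which depends on the exponents, as the second example shows.

\begin{table}[ht]
\caption{\label{tab}The persistence criteria.}
\begin{center}\small
\begin{tabular}{lll}
\hline
The network is & for all & iff it has no\\
\hline
bounded-persistent & kinetics (or all monotone ones) & stationary drainable siphon\\
persistent & kinetics & stationary or recurrent drainable siphon\\
strongly persistent & tame kinetics & drainable siphon and no runaway\\
persistent (if vented) & mass-action self-dilutions & drainable siphon\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Preliminaries}

\begin{notation}
Inequalities between vectors are coordinatewise, and $x>0$ means that every coordinate is positive. We write $|x|=\sum_i|x_i|$, and $x_T$ for the restriction of $x$ to a set $T$ of coordinates. The \emph{zero set} of $x$ is $\{i\mid x_i=0\}$.
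\end{notation}

\begin{definition}[Reaction network]
A \emph{positive reaction network} $G=(S,\RR)$ has a finite set $S$ of species and a finite set $\RR$ of reactions $r=(y_r\to y_r')$, with $y_r,y_r'\in\R^S_{\ge0}$. It is \emph{chemical} if these vectors are integral. The \emph{reaction vector} of $r$ is $v_r=y_r'-y_r$, and its set of \emph{reactants} is $I_r=\supp y_r$. We say that $r$ \emph{consumes} $i$ if $v_{ri}<0$; then $i\in I_r$.

For $Q\subseteq\RR$, let $C(Q)$ be the convex cone and $H(Q)$ the linear space generated by $\{v_r\mid r\in Q\}$. Both are closed. Put $C=C(\RR)$.
\begin{enumerate}
\item $Q$ is \emph{consistent} if $\sum_{r\in Q}b_rv_r=0$ for some $b>0$, and \emph{repetitive} if $\sum_{r\in Q}b_rv_r\ge0$ for some $b>0$. The empty set is both.
\item A \emph{growth vector} is a nonzero vector $g\in C$ with $g\ge0$.
\item $G$ is \emph{vented} if every species $X$ in the support of a growth vector has an \emph{outflow}, that is, $X\to0$ is a reaction of $G$.
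\end{enumerate}
\end{definition}

A conservative network, one with $w\cdot v_r=0$ for some $w>0$ and all $r$, has no growth vector and so is vented. A network with an outflow for every species is also vented.

We use three standard forms of Farkas' lemma~\cite[Chapter~7]{Schrijver}.

\begin{lemma}\label{lem:farkas}
Let $(v_r)_{r\in Q}$ be finitely many vectors in $\R^n$, $n\geq 1$.
\begin{enumerate}
\item If no nonnegative combination of them is $>0$, there is a nonzero $w\ge0$ with $w\cdot v_r\le0$ for all $r$.
\item If $Q$ is not repetitive, there is $w\ge0$ with $w\cdot v_r\le0$ for all $r$, strictly for some $r$.
\item If $Q$ is not consistent, there is $u\in\R^n$ with $u\cdot v_r\ge0$ for all $r$, strictly for some $r$.
\end{enumerate}
\end{lemma}

\begin{definition}[Kinetics]
A \emph{kinetics} for $G$ is a family of functions $K_r(t,x)\ge0$ of $t\ge0$ and $x\in\R^S_{\ge0}$, piecewise continuous in $t$ and locally Lipschitz in $x$ (locally uniformly in $t$), with the following property. For all $M,\delta>0$ there are $L,c>0$ such that, for all $r$, all $t$ and all $x$ with $|x|\le M$,
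\begin{itemize}
\item[(K1)] $K_r(t,x)\le L$, and $K_r(t,x)\le Lx_i$ for every $i\in I_r$;
\item[(K2)] $K_r(t,x)\ge c$ if $x_i\ge\delta$ for every $i\in I_r$.
\end{itemize}
A kinetics is \emph{tame} if the constants can be chosen so that (K1) holds whenever $x_j\le M$ for all $j\in I_r$, and (K2) holds with no upper bound on $x$. It is \emph{monotone} if each $K_r$ is a nondecreasing function of $x_{I_r}$ alone. The associated system is
\[
\dot x=\sum_{r\in\RR}K_r(t,x)\,v_r .
\]
\end{definition}

\begin{remark}
Time-independent, locally Lipschitz rates that are positive exactly when all reactants are present form a kinetics; this is the usual notion~\cite{Feinberg}. Monotone kinetics are tame. Tame kinetics are essentially the time-dependent kinetics of~\cite{ADS11}. They include mass action, $K_r=k_r(t)x^{y_r}$ with $k_r(t)$ in a compact subinterval of $(0,\infty)$, provided the nonzero entries of each $y_r$ are at least $1$. Mass action with exponents in $(0,1)$, which is allowed in~\cite{DG}, violates (K1) and is not covered.

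By (K1), a solution that starts in $\R^S_{>0}$ stays there as long as it exists. We call it a \emph{positive solution}. Integration gives $x(t')-x(t)\in C$ for $t\le t'$.
\end{remark}

\begin{definition}
With a given kinetics, $G$ is
\begin{enumerate}
\item \emph{persistent} if no positive solution on $[0,\infty)$ has an $\omega$-limit point in $\partial\R^S_{\ge0}$, as in~\cite{DG};
\item \emph{bounded-persistent} if no bounded positive solution has one;
\item \emph{strongly persistent} if every positive solution satisfies $\inf_t x_i(t)>0$ for all $i$, the infimum being over its forward interval of existence.
\end{enumerate}
\end{definition}

\begin{definition}[Self-dilution]
A \emph{self-dilution} of $G$ replaces each reaction $y_r\to y_r'$ by $n_r\to n_r+v_r$, where $n_r$ is an integer vector with $n_r\ge y_r$ and $\supp n_r=I_r$.
\end{definition}

The new reaction is a dilution of the old one, in the language of~\cite{DG}, by a complex made of its own reactants. Mass action on a self-dilution is the monotone kinetics $K_r=k_rx^{n_r}$ for $G$. (If two reactions become equal, their rate constants add.)

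\section{Critical Sets and Residual Networks}

\begin{definition}
A nonempty set $T\subseteq S$ is
\begin{enumerate}
\item a \emph{siphon} if every reaction with a product in $T$ has a reactant in $T$;
\item \emph{critical} if there is no nonzero $w\ge0$ supported in $T$ with $w\cdot v_r=0$ for all $r$;
\item \emph{self-replicable} if $g_T>0$ for some $g\in C$, and \emph{drainable} if $g_T<0$ for some $g\in C$.
\end{enumerate}
The \emph{residual reactions} of any $T\subseteq S$ are $\RR_T=\{r\mid I_r\cap T=\emptyset\}$. Thus a nonempty $T$ is a siphon iff $v_r$ vanishes on $T$ for every $r\in\RR_T$. When $T$ is a siphon or empty, the \emph{residual network} is $G_T=(S\setminus T,\RR_T)$.
\end{definition}

\begin{remark}
Part 3 is equivalent to the definition by reaction pathways in~\cite{DG}. A pathway changes the state by an element of $C$. Conversely, we may make the coefficients of $g$ rational, clear denominators, and fire the reactions from a large enough complex.
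\end{remark}

\begin{lemma}\label{lem:key}
Let $w\ge0$ satisfy $w\cdot v_r\le0$ for all $r\in\RR$, strictly for some $r$. Then $\supp w$ contains a drainable siphon that is not self-replicable.
\end{lemma}
\begin{proof}
Passing to a vector with smaller support if necessary, assume that $Z=\supp w$ is minimal among the supports of such vectors. If $r$ has no reactant in $Z$ then $v_r\ge0$ on $Z$, so $w\cdot v_r\le0$ forces $v_r=0$ on $Z$. Hence $Z$ is a siphon. It is not self-replicable because $w\cdot g\le0$ on $C$.

Suppose $Z$ is not drainable. Lemma~\ref{lem:farkas}.1, applied to the restrictions of the $-v_r$ to $Z$, gives a nonzero $u\ge0$ supported in $Z$ with $u\cdot v_r\ge0$ for all $r$. Let $\lambda=\min\{w_i/u_i\mid u_i>0\}$. Then $w-\lambda u\ge0$ has smaller support than $w$, and $(w-\lambda u)\cdot v_r\le w\cdot v_r$ for all $r$. This contradicts minimality.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
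Let $T$ be a critical set of a positive reaction network. Exactly one of the following holds.
\begin{enumerate}
\item $T$ is self-replicable.
\item $T$ contains a drainable siphon that is not self-replicable.
\end{enumerate}
\end{theorem}
\begin{proof}
Nonempty subsets of self-replicable sets are self-replicable, so the two cases exclude each other. If $T$ is not self-replicable, Lemma~\ref{lem:farkas}.1 gives a nonzero $w\ge0$ supported in $T$ with $w\cdot v_r\le0$ for all $r$. One of these inequalities is strict because $T$ is critical. Apply Lemma~\ref{lem:key}.
\end{proof}

\begin{example}
If $T$ is a minimal critical siphon, the siphon in case 2 is critical and so equals $T$. This recovers~\cite[Theorem~5.3.2]{DG}. In the network $X\to2Y$, $2X\to Y$ of~\cite[Example~5.4]{DG}, the critical siphon $\{X,Y\}$ is neither drainable nor self-replicable. Case 2 holds for it, with the siphon $\{X\}$.
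\end{example}

\begin{lemma}\label{lem:maximal}
Let $T$ be a maximal drainable siphon of $G$, or let $T=\emptyset$ if $G$ has no drainable siphon. Then $G_T$ has no drainable siphon, and $\RR_T$ is repetitive. If $G$ is vented, then $\RR_T$ is consistent.
\end{lemma}
\begin{proof}
Suppose $Z$ is a drainable siphon of $G_T$. Then $T\cup Z$ is a siphon of $G$. Take $g\in C$ negative on $T$ and $g'\in C(\RR_T)$ negative on $Z$. Since $g'$ vanishes on $T$, the vector $g+\lambda g'$ is negative on $T\cup Z$ for large $\lambda$. This contradicts the choice of $T$.

Lemmas~\ref{lem:farkas}.2 and~\ref{lem:key}, applied to $G_T$, now show that $\RR_T$ is repetitive. So $g=\sum_{r\in\RR_T}b_rv_r\ge0$ for some $b>0$, and $g_T=0$. If $G$ is vented, every species in $\supp g$ has an outflow, and this outflow lies in $\RR_T$. Increasing the coefficients of these outflows cancels $g$.
\end{proof}

\begin{definition}\label{def:kinds}
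A drainable siphon $T$ is
\begin{enumerate}
\item \emph{stationary} if $\RR_T$ is consistent;
\item \emph{recurrent} if $\RR_T$ is contained in a consistent set of reactions, and $C(\RR_T)$ contains both a nonzero vector $\ge0$ and a nonzero vector $\le0$.
\end{enumerate}
\end{definition}

In the first case the residual reactions can hold the state at rest while $T$ is absent. In the second they can bring it in from infinity and send it out again, and the remaining reactions can undo the trip. For a given $T$, both conditions are linear programs.

\section{Hyperbolic Jacobians}

\begin{definition}
Let $Q\subseteq\RR$. For real numbers $D=(D_{ri})_{r\in Q,\,i\in I_r}$, define the linear map
\[
J(D):H(Q)\to H(Q),\qquad h\mapsto\sum_{r\in Q}\sum_{i\in I_r}D_{ri}h_i\,v_r .
\]
The set $Q$ is \emph{nondegenerate} if some $J(D)$ is invertible. A linear map is \emph{hyperbolic} if it has no eigenvalue on the imaginary axis. If $H(Q)=\{0\}$, both conditions hold trivially.
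\end{definition}

\begin{lemma}\label{lem:hyperbolic}
If $Q$ is consistent and nondegenerate, then $J(D)$ is hyperbolic for some $D>0$.
\end{lemma}
\begin{proof}
Let $m=\dim H(Q)\ge1$ and $p(\lambda;D)=\det(\lambda-J(D))$. We claim that the resultant in $\lambda$ of $p(\lambda;D)$ and $p(-\lambda;D)$ is a nonzero polynomial in $D$. This is enough. The resultant is then nonzero at some $D>0$, and an imaginary eigenvalue would be a common root, because $J(D)$ is real.

Suppose the claim fails. Then $p$ has an irreducible factor $q\in\R[\lambda,D]$, monic in $\lambda$, such that $q(-\lambda;D)$ also divides $p$. If $q$ did not involve $D$, it would divide $p(\lambda;0)=\lambda^m$. Then $q=\lambda$, contrary to nondegeneracy. So $q$ involves a variable $D_{ri}$.

Write $D_{\ast i}$ for the group of variables with this second index $i$. Their total contribution to $J(D)$ is the map $h\mapsto h_i\sum_rD_{ri}v_r$, of rank at most one. Hence $p$ has total degree at most one in $D_{\ast i}$, and $p=q\tilde p$ with $\tilde p$ free of $D_{\ast i}$. The irreducible polynomial $q(-\lambda;D)$ involves $D_{\ast i}$, so it does not divide $\tilde p$. Therefore $q(-\lambda;D)=\pm q(\lambda;D)$, and the coefficient of $\lambda^{\deg q-1}$ in $q$ is zero.

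It follows that the coefficient of $\lambda^{m-1}$ in $p$ is free of $D_{\ast i}$. This coefficient is $-\operatorname{tr}J(D)=-\sum_{r,j}D_{rj}v_{rj}$. So $v_{ri}=0$ whenever $r\in Q$ and $i\in I_r$, and no reaction of $Q$ consumes $i$. By consistency, $v_{ri}=0$ for all $r\in Q$. Then $h_i=0$ on $H(Q)$, so $p$ is free of $D_{\ast i}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nondeg}
If $G$ is vented and $T$ is a maximal drainable siphon, then $\RR_T$ is nondegenerate.
\end{lemma}
\begin{proof}
We work in $G_T$ and may assume $H=H(\RR_T)\neq\{0\}$. By Lemma~\ref{lem:maximal}, $\RR_T$ is consistent, so $H=C(\RR_T)$. Let $\mathbf 1$ be the all-ones vector and $P=(\mathbf 1+H)\cap\R^{S\setminus T}_{\ge0}$. The nonzero recession directions of this polyhedron are growth vectors of $G$. So the species that have no outflow are bounded on $P$.

Give each outflow the monomial $x^{n_r}=x_i^{|S|+1}$, where $i$ is its reactant, and each other reaction the monomial $x^{n_r}=\prod_{j\in I_r}x_j$. For $k>0$ put $F(k,x)=\sum_{r\in\RR_T}k_rx^{n_r}v_r$. If $M$ is large, depending on $k$, the compact convex set $\{x\in P\mid x\le M\mathbf 1\}$ is forward invariant under $\dot x=F(k,x)$. Indeed, only a species with an outflow can reach the level $M$. There its outflow has order $M^{|S|+1}$, while its production is $O(M^{|S|})$.

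By Brouwer's theorem this set contains an equilibrium $x^*$. If the zero set of $x^*$ were nonempty, it would be a siphon of $G_T$, since an absent species is not consumed and hence cannot be produced at equilibrium. It would also be drainable, since $x^*-\mathbf 1\in C(\RR_T)$. Lemma~\ref{lem:maximal} excludes this. So for every $k>0$ the map $F(k,\cdot)$ has a zero in $P^\circ=\{x\in P\mid x>0\}$.

The map $F:\R^{\RR_T}_{>0}\times P^\circ\to H$ is a submersion, because the vectors $\partial F/\partial k_r=x^{n_r}v_r$ span $H$. By the parametric transversality theorem~\cite[\S2.3]{GP}, $0$ is a regular value of $F(k,\cdot)$ for almost every $k$. For such a $k$, the derivative at a zero $x^*$ is invertible on $H$. It equals $J(D)$ with $D_{ri}=k_rn_{ri}(x^*)^{n_r}/x_i^*$.
\end{proof}

\section{The Main Result}

We first show that extinction requires one of the siphons of Definition~\ref{def:kinds}. We then construct trajectories that drain each of them.

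\begin{lemma}\label{lem:necessary}
Let $x$ be a positive solution on $[0,\infty)$ for some kinetics. Let $T\ne\emptyset$ be maximal among the zero sets of its $\omega$-limit points. Then $T$ is a drainable siphon that is stationary or recurrent. If $x$ is bounded, then $T$ is stationary.
\end{lemma}
\begin{proof}
Take $t_n\to\infty$ with $x(t_n)\to z$, where $z$ has zero set $T$. The vector $z-x(0)$ lies in $C$ and is negative on $T$, so $T$ is drainable. Put $\sigma=\sum_{r\in\RR_T}v_r$.

\emph{Step 1: short intervals.} Speeds are bounded near $z$. So there are $\eta,c>0$ such that, for large $n$ and $|t-t_n|\le\eta$, the point $x(t)$ is close to $z$ and every residual reaction has rate at least $c$. Suppose $v_{rj}>0$ for some $r\in\RR_T$ and $j\in T$. By (K1), $\dot x_j\ge cv_{rj}-L'x_j$ on $[t_n-\eta,t_n]$ for a constant $L'$. This bounds $x_j(t_n)$ away from $0$, which is false. So $T$ is a siphon.

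We may assume $t_{n+1}\ge t_n+\eta$. Then $x(t_{n+1})-x(t_n)$ lies in the closed set $c\eta\sigma+C$ and tends to $0$. Hence $0\in c\eta\sigma+C$, which says that $\RR_T$ is contained in a consistent set.

\emph{Step 2: long intervals.} Fix $M>|z|$, and let $B=\{x\ge0\mid |x|\le M\}$. The $\omega$-limit points in $B$ that vanish on $T$ form a compact set. By maximality of $T$, their other coordinates exceed some $\delta>0$. Let $c_M$ be the constant of (K2) for $M$ and $\delta$.

Fix $\ell>0$. Let $\Delta_n$ be any intervals of length at most $\ell$, with $t_n$ as an endpoint, such that $x(\Delta_n)\subseteq B$. Reactions outside $\RR_T$ have rate at most $L|x_T|$ on $B$, and only they change $x_T$. By Gronwall's inequality, $\max_{\Delta_n}|x_T|\to0$. Thus every limit of points $x(t'_n)$ with $t'_n\in\Delta_n$ is an $\omega$-limit point in $B$ that vanishes on $T$. So for large $n$ we have $x_j\ge\delta$ on $\Delta_n$ for all $j\notin T$. The increment of $x$ across $\Delta_n$ therefore has the form
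\begin{equation}\label{eq:increment}
\sum_{r\in\RR_T}b^{(n)}_rv_r+o(1),\qquad b^{(n)}_r\ge c_M\cdot\operatorname{length}(\Delta_n).
\end{equation}

\emph{Step 3.} Suppose $\RR_T$ is not consistent. Lemma~\ref{lem:farkas}.3 gives $u$ with $u\cdot v_r\ge0$ on $\RR_T$ and $u\cdot\sigma>0$. Choose $\ell$ so that $c_M\ell\,u\cdot\sigma$ exceeds the oscillation of $u\cdot x$ on $B$. By~\eqref{eq:increment}, for large $n$ the solution can stay in $B$ neither throughout $[t_n,t_n+\ell]$ nor throughout $[t_n-\ell,t_n]$. As $M$ is arbitrary, $x$ is unbounded.

Apply~\eqref{eq:increment} to the intervals from $t_n$ to the nearest later time, and to the nearest earlier time, at which $|x|=M$. Passing to limits gives points $p^\pm\ge0$ with $|p^\pm|=M$ such that $p^+-z$ and $z-p^-$ lie in $C(\RR_T)$. Divide by $M$ and let $M\to\infty$ along a subsequence. We obtain a nonnegative vector and a nonpositive vector in $C(\RR_T)$, both of norm one. So $T$ is recurrent.
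\end{proof}

\begin{notation}\label{not:drain}
Fix a drainable siphon $T$ and a species $j_0\in T$.
\begin{enumerate}
\item Choose $a_r>0$ for $r\notin\RR_T$ so that $d=-\sum_{r\notin\RR_T}a_rv_r$ is positive on $T$. This is possible because residual reactions vanish on $T$ and strict inequalities survive small perturbations. Put $a_r=0$ for $r\in\RR_T$, and $\hat s(x)=x_{j_0}/d_{j_0}$.
\item Choose an integer $N\ge2$ and, for $r\notin\RR_T$, integer vectors $n_r\ge y_r$ with support $I_r$ and $\sum_{j\in T}n_{rj}=N$. Any large $N$ will do.
\item Let $z^*$ be $0$ on $T$ and $1$ elsewhere. Let $s(t)$ solve $\dot s=-s^N$ with $s(0)=s_0=1/(4|d|)$. It decreases strictly to $0$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{lem:line}
Let $T$ be a drainable siphon, and suppose $g=\sum_{r\in\RR_T}b_rv_r\ge0$ with $b>0$. Then $x(t)=z^*+tg+s(t)d$ is a positive solution for a smooth monotone kinetics.
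\end{lemma}
\begin{proof}
Let $\theta$ be smooth and nondecreasing on $[0,\infty)$, with $\theta(0)=0$, $\theta>0$ on $(0,\infty)$, and $\theta=1$ on $[1/4,\infty)$. Define
\begin{equation}\label{eq:kinetics}
K_r=b_r\prod_{j\in I_r}\theta(x_j)\quad(r\in\RR_T),\qquad
K_r=a_r\prod_{j\in I_r\setminus T}\theta(x_j)\prod_{j\in T}\Big(\frac{x_j}{d_j}\Big)^{n_{rj}}\quad(r\notin\RR_T).
\end{equation}
Suppose $h$ vanishes on $T$ and is at least $1/2$ elsewhere, and $0<s\le s_0$. Then $h+sd>0$, and the rates at this point are $b_r$ and $a_rs^N$ respectively. The velocity there is $g-s^Nd$. Take $h=z^*+tg$.
\end{proof}

\begin{lemma}\label{lem:recurrent}
Let $T$ be a drainable siphon that is recurrent and not stationary. For some smooth time-independent kinetics, a positive solution has an $\omega$-limit point with zero set $T$.
\end{lemma}
\begin{proof}
\emph{An orbit on the boundary.} Choose $b^\pm\ge0$ on $\RR_T$ so that $g^+=\sum b_r^+v_r$ and $g^-=-\sum b_r^-v_r$ are nonnegative and nonzero. With $\sigma=\sum_{r\in\RR_T}v_r$, put
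\[
\beta_r(\tau)=b_r^+e^{\tau}+b_r^-e^{-\tau}+\varepsilon e^{-\tau^2},\qquad
\gamma(\tau)=z^*+e^{\tau}g^++e^{-\tau}g^-+\varepsilon\sigma\int_0^\tau e^{-\tau_1^2}\,d\tau_1 .
\]
Then $\gamma'=\sum_{r\in\RR_T}\beta_rv_r$, the curve $\gamma$ vanishes on $T$, and $|\gamma(\tau)|\to\infty$ as $\tau\to\pm\infty$. Fix $\varepsilon>0$ so small that $\gamma\ge1/2$ outside $T$. For $u$ as in Lemma~\ref{lem:farkas}.3 we have $u\cdot\gamma'>0$. So $\gamma$ is a proper embedding, and there is a smooth function $\hat\tau$ on $\R^S$ with $\hat\tau(\gamma(\tau))=\tau$.

Let $K^0$ be the kinetics~\eqref{eq:kinetics} with $b_r$ replaced by $\beta_r(\hat\tau(x-\hat s(x)d))$. Its rates at $\gamma(\tau)+sd$, for $0<s\le s_0$, are $\beta_r(\tau)$ and $a_rs^N$.

\emph{A path that follows $\gamma$ repeatedly.} Let $\rho:\R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $h(t)=\gamma(t-1)$ on $[0,1]$. For $n\ge1$ and $t\in[n^2,(n+1)^2]$ put $\rho_n=\rho(t-n^2-n)$ and
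\[
h(t)=(1-\rho_n)\,\gamma(t-n^2)+\rho_n\,\gamma(t-(n+1)^2).
\]
This is a smooth path. Outside the intervals $\Delta_n=[n^2+n,\,n^2+n+1]$ it follows time translates of $\gamma$. Its derivative is
\[
\dot h=(1-\rho_n)\gamma'(t-n^2)+\rho_n\gamma'(t-(n+1)^2)+\dot\rho_n\sum_{r\in\RR_T}\Big(\int_{t-(n+1)^2}^{t-n^2}\beta_r\Big)(-v_r).
\]
Since $\RR_T$ lies in a consistent set, each $-v_r$ with $r\in\RR_T$ is a nonnegative combination of reaction vectors. Substituting fixed such combinations gives $\dot h=\sum_{r\in\RR}c_r(t)v_r$, where the $c_r$ are smooth, nonnegative, and positive for $r\in\RR_T$.

Put $x(t)=h(t)+s(t)d$ and $\varphi_r(t)=c_r(t)+a_rs(t)^N$. Then $x>0$, $\varphi>0$, and $\dot x=\sum_r\varphi_rv_r$. Moreover $\varphi(t)=K^0(x(t))$ for $t\notin\bigcup_n\Delta_n$.

\emph{The kinetics.} On $\Delta_n$, the point $h(t)$ is a convex combination of two nonnegative vectors $\gamma(\tau)$ with $|\tau|\ge n$. So the compact arcs $x(\Delta_n)$ tend to infinity, and their union is closed in $\R^S$. It lies in the open set $O=\{x>0\mid \hat s(x)<s_0\}$. Choose a smooth $\chi:\R^S\to[0,1]$ that equals $1$ on this union and has closed support inside $O$. On $O$ the function $\hat t=s^{-1}\circ\hat s$ is smooth, and $\hat t(x(t))=t$ for $t>0$. Define
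\[
K(x)=(1-\chi(x))\,K^0(x)+\chi(x)\,\varphi(\hat t(x)).
\]
This is smooth, positive on $\R^S_{>0}$, and equal to $K^0$ near every boundary point. So it is a kinetics. For each $t$, either $\chi(x(t))=1$ or $K^0(x(t))=\varphi(t)$. In both cases $K(x(t))=\varphi(t)$, so $x$ is a solution. Finally $x(n^2)\to\gamma(0)$, which has zero set $T$.
\end{proof}

The next proof uses the invariant manifold theorem~\cite[Theorem~3.2.1]{GH} in the following form. At an equilibrium of a polynomial vector field there is a locally invariant $C^2$ center manifold, tangent to the center subspace. At an equilibrium of a $C^2$ vector field, hyperbolic or not, there is a local stable manifold, tangent to the stable subspace, whose orbits stay near the equilibrium and converge to it.

\begin{lemma}\label{lem:massaction}
Let $T$ be a stationary drainable siphon with $\RR_T$ nondegenerate. For some self-dilution of $G$ and some constant rates, a positive mass-action solution converges to $z^*$.
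\end{lemma}
\begin{proof}
\emph{Exponents and rates.} Take $b>0$ with $\sum_{r\in\RR_T}b_rv_r=0$, and take $D>0$ from Lemma~\ref{lem:hyperbolic} with $Q=\RR_T$. For $r\in\RR_T$ put $k_r=b_r$, put $n_{rj}=\lceil mD_{rj}/b_r\rceil$ for $j\in I_r$, and put $n_{rj}=0$ otherwise. For large $m$ we have $n_r\ge y_r$. Also $J\big((b_rn_{rj})\big)$ is hyperbolic for large $m$, because its quotient by $m$ tends to $J(D)$. Fix such an $m$. For $r\notin\RR_T$ use the exponents of Notation~\ref{not:drain}, and put $k_r=a_r\prod_{j\in T}d_j^{-n_{rj}}$.

\emph{Reduction to a center manifold.} The point $z^*$ is an equilibrium. The rates outside $\RR_T$ vanish there to order $N\ge2$. So the Jacobian $A$ at $z^*$ maps $\R^S$ into $H=H(\RR_T)$, and restricts to the hyperbolic map $J\big((b_rn_{rj})\big)$ on $H$. Hence $\R^S=E\oplus H$, where $E=\ker A$ is the center subspace. Let $\pi$ be the projection onto $E$ along $H$. It preserves the coordinates in $T$, because $H$ vanishes on $T$.

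Write a center manifold as $\{z^*+\xi+\psi(\xi)\}$, where $\psi$ is a $C^2$ map from a neighborhood of $0$ in $E$ to $H$, with $\psi(0)=0$. Since $\pi v_r=0$ for $r\in\RR_T$, the flow on it is
\[
\dot\xi=\sum_{r\notin\RR_T}a_r\,\mu_r(\xi)\prod_{j\in T}\Big(\frac{\xi_j}{d_j}\Big)^{n_{rj}}\pi v_r,
\qquad \mu_r(\xi)=\prod_{j\notin T}\big(1+\xi_j+\psi_j(\xi)\big)^{n_{rj}} .
\]

\emph{Blowing up.} Put $\xi=s\zeta$, where $s=\hat s(\xi)$ is now a coordinate and $\zeta$ lies in the affine space $\{\zeta\in E\mid\hat s(\zeta)=1\}$. This space contains $\zeta^*=\pi d$. Then $\dot\xi=s^N\Phi(s,\zeta)$, where
\[
\Phi(s,\zeta)=\sum_{r\notin\RR_T}a_r\,\mu_r(s\zeta)\prod_{j\in T}\Big(\frac{\zeta_j}{d_j}\Big)^{n_{rj}}\pi v_r
\]
is $C^2$ near $(0,\zeta^*)$ and satisfies $\Phi(0,\zeta^*)=-\zeta^*$. For $s>0$, dividing the vector field by $s^{N-1}$ gives
\[
s'=s\,\hat s(\Phi),\qquad \zeta'=\Phi-\hat s(\Phi)\,\zeta .
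\]
This system is $C^2$ across $s=0$ and has the equilibrium $(0,\zeta^*)$. In its linearization $s'=-s$. So the linear functional $s$ is a left eigenvector with eigenvalue $-1$, and does not vanish identically on the stable subspace. The stable manifold therefore contains points with $s>0$ arbitrarily near the equilibrium.

The orbit of such a point keeps $s>0$, stays near $(0,\zeta^*)$, and converges to it. In the original time it is traversed more slowly, so it gives a solution $x=z^*+s\zeta+\psi(s\zeta)$ on $[0,\infty)$ that converges to $z^*$. This solution is positive, since $x_T=s\zeta_T$ with $\zeta_T$ near $d_T$, and the other coordinates are near $1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G=(S,\RR)$ be a positive reaction network, and let $i\in S$.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item $i$ lies in a stationary drainable siphon.
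\item For some kinetics, a bounded positive solution has $\liminf_{t\to\infty}x_i(t)=0$.
\item For some smooth monotone kinetics, a positive solution converges to a point $z$ with $z_i=0$.
\item For some self-dilution, and mass-action coefficients $k_r(t)>0$ with positive limits, a positive solution converges to a point $z$ with $z_i=0$.
\end{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item $i$ lies in a drainable siphon that is stationary or recurrent.
\item For some kinetics, a positive solution has an $\omega$-limit point $z$ with $z_i=0$.
\item The same holds for some smooth time-independent kinetics.
\end{enumerate}
\item If $G$ is vented, then all the statements above are equivalent to each of the following.
\begin{enumerate}
\item $i$ lies in a drainable siphon.
\item For some self-dilution and some constant rates, a positive mass-action solution converges to a point $z$ with $z_i=0$.
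\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
1. Lemma~\ref{lem:line} with $g=0$ gives (a)$\Rightarrow$(c). For (a)$\Rightarrow$(d), keep the solution $x(t)=z^*+s(t)d$ and the kinetics~\eqref{eq:kinetics}. Extend the exponents $n_r$ of Notation~\ref{not:drain} to any self-dilution, and put $k_r(t)=K_r(x(t))/x(t)^{n_r}$. These continuous functions have positive limits. Each of (c) and (d) implies (b). For (b)$\Rightarrow$(a), apply Lemma~\ref{lem:necessary} to a maximal zero set of an $\omega$-limit point that contains $i$.

2. Lemmas~\ref{lem:line} and~\ref{lem:recurrent} give (a)$\Rightarrow$(c), and (c)$\Rightarrow$(b) is trivial. Lemma~\ref{lem:necessary} gives (b)$\Rightarrow$(a).

3. Assume 3(a), and take a maximal drainable siphon $T$ containing $i$. Then $\RR_T$ is consistent by Lemma~\ref{lem:maximal} and nondegenerate by Lemma~\ref{lem:nondeg}. Lemma~\ref{lem:massaction} gives 3(b). The implications 3(b)$\Rightarrow$1(c)$\Rightarrow$2(b) and 2(a)$\Rightarrow$3(a) are immediate.
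\end{proof}

\section{Persistence}

\begin{corollary}\label{cor:persistence}
Let $G$ be a positive reaction network.
\begin{enumerate}
\item $G$ is bounded-persistent for every kinetics iff it has no stationary drainable siphon.
\item $G$ is persistent for every kinetics iff it has no stationary or recurrent drainable siphon.
\item If $G$ is vented, then all its self-dilutions are persistent under mass action, for all constant rates, iff $G$ has no drainable siphon.
\item If $G$ is vented and $\RR$ is consistent, the conditions in part 3 hold iff $G$ has no self-replicable siphon, and iff $G$ has no critical siphon.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts 1--3 follow from Theorem~\ref{thm:main}. In a consistent network the critical, drainable and self-replicable sets coincide~\cite[Theorem~5.3.3]{DG}, which gives part 4.
\end{proof}

Weakly-reversible networks are consistent. So every conservative weakly-reversible network with a self-replicable siphon has a self-dilution that is not persistent. Any proof of persistence for such a network must use more than its reaction vectors and reactant sets.

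\begin{example}
The only siphon of~\eqref{eq:selkov} is $\{Y\}$, and its only residual reaction is $0\to X$. It is drainable, but neither stationary nor recurrent. So~\eqref{eq:selkov} is persistent for every kinetics, although~\cite[Theorem~6.2]{DG} does not apply. Adding $X\to0$ makes $\{Y\}$ stationary.

The network
\[
0\to B,\qquad A\to0,\qquad Z+B\to Z+A,\qquad Z\to2Z,\qquad Z\to0
\]
has the siphons $\{Z\}$ and $\{A,Z\}$. Neither is stationary, and $\{Z\}$ is recurrent. So this network is bounded-persistent for every kinetics, but is not persistent for some.
\end{example}

\begin{example}\label{ex:degenerate}
Constant rates do not suffice in Theorem~\ref{thm:main}.1(d) for general networks. In
\[
2Z\to Z+X,\qquad X\to X+A,\qquad 0\to B,\qquad A+B\to0,
\]
the siphon $\{Z\}$ is drainable and stationary. Every self-dilution with constant rates satisfies
\[
\dot x_Z=-k_0x_Z^{\,n},\qquad x_X=c-x_Z,\qquad \frac{d}{dt}(x_A-x_B)=k_1x_X^{\,m}-k_2,
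\]
with $n\ge2$, $m\ge1$ and a constant $c>0$. Thus $x_Z\to0$ and $\int_0^\infty x_Z\,dt=\infty$. If $k_1c^m\ne k_2$, the last derivative has a nonzero limit. If $k_1c^m=k_2$, it is at most $-k_1c^{m-1}x_Z$. In both cases $|x_A-x_B|\to\infty$, so no positive solution has an $\omega$-limit point.
\end{example}

We turn to strong persistence, where siphons are not the only obstruction. The network $0\to X$, $0\to Y$, $X+Y\to Y$ has no siphon. Yet under mass action $Y$ grows without bound and drives $X$ to zero. A similar effect is noted in~\cite[Section~8]{ADS11}.

\begin{definition}
A \emph{runaway} consists of a reaction $q$, a species $i$ that $q$ consumes, a reactant $j\in I_q$, and a growth vector $g$ with $g_i=0<g_j$.
\end{definition}

\begin{lemma}\label{lem:uniform}
Suppose $G$ has no drainable siphon. Let $x_0>0$ and $P=(x_0+C)\cap\R^S_{>0}$. Let $K$ be a tame kinetics for which there is $L$ with
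\begin{equation}\label{eq:slow}
K_r(t,x)\le Lx_i\qquad\text{whenever $x\in P$, $x_i\le1$, and $r$ consumes $i$.}
\end{equation}
For every $\eta>0$ there is $\delta>0$ such that every solution that has been in $P$ for a time $\eta$ has all coordinates at least $\delta$.
\end{lemma}
\begin{proof}
Solutions that start in $P$ stay in $P$. By~\eqref{eq:slow} there is $L'$ with $\dot x_i\ge-L'x_i$ when $x_i\le1$. Hence
\begin{equation}\label{eq:gronwall}
\min(1,x_i(t'))\ge e^{-L'(t'-t)}\min(1,x_i(t))\qquad(t\le t').
\end{equation}
Call $Z\subseteq S$ \emph{approachable} if there are $\eta>0$ and solutions $x^{(n)}:[t_n-\eta,t_n]\to P$ with $x^{(n)}_Z(t_n)\to0$. If the lemma fails, some nonempty set is approachable. Let $Z$ be a maximal one. By~\eqref{eq:gronwall}, $x^{(n)}_Z\to0$ uniformly on these intervals.

On the intervals $[t_n-\eta/2,t_n]$, the coordinates outside $Z$ are bounded away from $0$. Otherwise some $Z\cup\{j\}$ with $j\notin Z$ would be approachable, with $\eta/2$ in place of $\eta$. By tameness, every $r\in\RR_Z$ has rate at least some $c>0$ there. If $v_{ri}>0$ for such an $r$ and some $i\in Z$, then $\dot x^{(n)}_i\ge cv_{ri}-o(1)$ on these intervals, which is impossible. So $Z$ is a siphon. It is drainable, because $x^{(n)}(t_n)-x_0\in C$ is negative on $Z$ for large $n$. This is a contradiction.
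\end{proof}

\begin{theorem}\label{thm:strong}
A positive reaction network is strongly persistent for every tame kinetics iff it has no drainable siphon and no runaway.
\end{theorem}
\begin{proof}
($\Leftarrow$) Let $x_0$ be the initial point of a positive solution, and let $r$ consume $i$. The polyhedron $\{x\in x_0+C\mid x\ge0,\ x_i\le1\}$, if nonempty, has recession cone $\{g\in C\mid g\ge0,\ g_i=0\}$. As there is no runaway, every $g$ in this cone vanishes on $I_r$. So the reactants of $r$ are bounded on the polyhedron, and tameness gives~\eqref{eq:slow}. Now~\eqref{eq:gronwall} bounds the solution from below for $t\le1$, and Lemma~\ref{lem:uniform} does so for $t\ge1$.

($\Rightarrow$) Suppose there is a drainable siphon, and take a maximal one $T$. By Lemmas~\ref{lem:maximal} and~\ref{lem:line}, some monotone kinetics has a positive solution with $x_T\to0$.

Suppose instead that there is no drainable siphon, but there is a runaway $(q,i,j,g)$. Write $g=\sum_r\alpha_rv_r$ with $\alpha\ge0$. By Lemma~\ref{lem:maximal} there is $b>0$ with $g'=\sum_rb_rv_r\ge0$. Fix $\varepsilon>0$ with $\varepsilon g'_i|v_{qj}|\le g_j|v_{qi}|/2$. Starting from $x_0=\mathbf 1$, we cycle through three monotone kinetics.

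\emph{Recover.} Let $K^1_r=\prod_{l\in I_r}\min(1,x_l)$. This satisfies~\eqref{eq:slow}. By Lemma~\ref{lem:uniform} there is $\delta>0$ such that running $K^1$ for one unit of time, from any point of $P$, leads to a point $p\ge\delta\mathbf 1$.

\emph{Grow.} Let $K^2_r=(\alpha_r+\varepsilon b_r)\prod_{l\in I_r}\min(1,x_l/\delta)$. On $\{x\ge\delta\mathbf 1\}$ its velocity is $g+\varepsilon g'\ge0$. Running it for a time $\Lambda$ leads from $p$ to $p+\Lambda(g+\varepsilon g')$.

\emph{Drain.} Let $K^3$ agree with $K^1$, except that $K^3_q=(1+x_j)^2K^1_q$. Run it for one unit of time, and let $\Psi(t)$ be the integrated rate of $q$ during this phase. The other rates are at most $1$, so
\[
x(t)=\Lambda(g+\varepsilon g')+\Psi(t)v_q+O(1),
\]
where the error bound depends on $p$ but not on $\Lambda$. Since $x_i>0$ and $g_i=0$, we get $\Psi(t)\le\varepsilon\Lambda g'_i/|v_{qi}|+O(1)$. So the solution exists throughout the phase, and $x_j\ge\Lambda g_j/2-O(1)$ by the choice of $\varepsilon$. If all coordinates stayed above some $\mu\in(0,1]$, the final value of $\Psi$ would be at least $\mu^{|S|}(\Lambda g_j/2-O(1))^2$. For large $\Lambda$ this contradicts the linear upper bound. So a large enough $\Lambda$ pushes some coordinate down to $\mu$.

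Repeat the cycle with $\mu=1,1/2,1/3,\dots$. Switching among three monotone kinetics at a discrete set of times gives a tame kinetics. The resulting positive solution is defined on $[0,\infty)$ and has $\inf_t\min_lx_l(t)=0$.
\end{proof}

\section{Related Work}

That the zero set of a limit point is a siphon is due to Angeli, De Leenheer and Sontag~\cite{ADS07,ADS11}, and that it is drainable is due to Deshpande and Gopalkrishnan~\cite{DG}. Deriving consistency by averaging rates is from~\cite[Theorem~3]{ADS11}. Passing to a maximal zero set is a familiar device; see for instance~\cite{Feliu}. Lemma~\ref{lem:necessary} combines these ideas and extends them to unbounded solutions. The complement of a stationary siphon is an organization in the sense of~\cite{Dittrich}, and organizations were related to limit sets in~\cite{Peter}. We know of no earlier converse to the siphon criteria. The nearest result we know is that of Al-Radhawi and Angeli~\cite{AlRadhawi}, who show that certain critical siphons rule out a class of robust Lyapunov functions.

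Treating the entries of $J(D)$ as free parameters is standard for general kinetics; see~\cite{Vassena}. The principle behind the last step of Lemma~\ref{lem:nondeg}, that equilibria for an open set of rates force a nondegenerate one, is developed in~\cite{FHP}. Boundary equilibria are usually studied by linearization~\cite{ADS11,JC}. In Lemma~\ref{lem:massaction} the linearization vanishes in the siphon directions, which is why a blow-up is needed.

A different line of work uses the mass-action exponents to protect siphons that can be drained. It includes dynamic non-emptiability~\cite{ADS07,JS}, endotactic networks~\cite{CNP}, and positively transverse networks~\cite{Feliu}. It also includes the proofs of persistence for weakly-reversible systems in the preprints~\cite{Craciun,OAI1,OAI2}. None of these results is used here, and they do not imply our criteria or follow from them. Theorem~\ref{thm:main} identifies the siphons for which such finer arguments are needed.

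Two of our constructions leave the class of time-independent monotone kinetics. Lemma~\ref{lem:recurrent} uses rates that depend on non-reactants, and the runaway in Theorem~\ref{thm:strong} uses switching. Within that smaller class we have characterized bounded-persistence for all networks, and persistence for vented ones. We have not characterized persistence or strong persistence there in general.

\end{document}
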